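\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mU}{\mathcal{U}}
\renewcommand{\k}{\kappa}
\DeclareMathOperator{\im}{im}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title{Node Balanced Steady States from a Single Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Feliu, Cappelletti and Wiuf proved three main theorems on node balanced steady
states of mass-action systems. These concern uniqueness and stability, the
conditions for existence, and the change in these conditions when two nodes of a
reaction graph are joined. Their proof imports the theory of complex balancing
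through an auxiliary network, and then compares spanning tree polynomials by the
All-Minors Matrix-Tree theorem and Pl\"ucker relations.

We give a short, self-contained proof of all three theorems. It rests on the
inequality behind the Horn--Jackson Lyapunov function, which we apply whether or
not a balanced state exists. We use no determinants and quote no result of
reaction network theory. The third theorem is obtained for any number of joined
nodes at once.
\end{abstract}

\section{Introduction}

A steady state of a reaction network is complex balanced if every complex is
produced as fast as it is consumed. Horn and Jackson showed that, under
mass-action kinetics, one positive state of this kind determines all positive
steady states and makes them stable \cite{HJ}. The rate constants for which such
a state exists were studied by Horn and Feinberg \cite{Horn,Feinberg72}, and were
later described in terms of spanning trees \cite{CDSS}.

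Feliu, Cappelletti and Wiuf extended this theory to \emph{reaction graphs}, in
which one complex may label several nodes \cite{FCW}. For instance, the digraphs
\begin{equation}\label{eq:graphs}
G'\colon\quad
X_1 \underset{r_4}{\overset{r_1}{\rightleftharpoons}} X_2
    \underset{r_3}{\overset{r_2}{\rightleftharpoons}} X_3
\qquad\qquad
G\colon\quad
\begin{array}{ccc}
X_1 & \xrightarrow{\ r_1\ } & X_2\\
{\scriptstyle r_4}\big\uparrow & & \big\downarrow{\scriptstyle r_2}\\
X_2 & \xleftarrow{\ r_3\ } & X_3
\end{array}
\end{equation}
carry the same four reactions, and $G'$ results from joining the two nodes of $G$
with label $X_2$. A state is \emph{node balanced} if inflow equals outflow at
each node. For $G'$ this is complex balancing. For $G$ it is the stronger
requirement
\[
\k_1x_1=\k_2x_2=\k_3x_3=\k_4x_2,
\]
which has a positive solution only if $\k_2=\k_4$.

The main results of \cite{FCW} are uniqueness and stability of node balanced
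steady states (Theorem~\ref{thm:stability}), equations in the rate constants that
decide their existence (Theorem~\ref{thm:existence}), and a rule for updating
these equations when nodes are joined (Theorem~\ref{thm:inclusion}). The first
two are proved there by building a larger network, with one copy of each species
for each node, and applying to it results from \cite{HJ,CDSS,DPM}. The third has
the longest proof. It requires explicit maps between the kernels attached to the
two graphs, a correspondence between trees and forests, the All-Minors
Matrix-Tree theorem and Pl\"ucker relations.

We derive all three theorems from one inequality. Let $G$ be weakly reversible,
let $K_G$ be its vector of spanning tree polynomials, let $C_Gv(x)$ be the vector
of net inflows at its nodes, and let $Nv(x)$ be the mass-action vector field.
Then, for all positive rate constants and all positive $x$,
\begin{equation}\label{eq:main}
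\log K_G\cdot C_Gv(x)\ \geq\ \log x\cdot Nv(x),
\end{equation}
with equality exactly when $x$ is node balanced (Lemmas~\ref{lem:inequality}
and~\ref{lem:trees}). At a steady state the right side vanishes, so node
balancing reduces to one scalar equation. Suppose, for example, that $x$ becomes
balanced once two nodes $i_1,i_2$ of $G$ are joined. The only possible imbalance
in $G$ is then a net inflow $t$ at $i_1$ and $-t$ at $i_2$, and the scalar
equation reads $t\log(K_{G,i_1}/K_{G,i_2})=0$. This is essentially the whole
proof of Theorem~\ref{thm:inclusion}, and the trees of the joined graph never
appear.

The closest earlier work is that of Rao, van der Schaft and Jayawardhana
\cite{RSJ,SRJ}, the shortest treatment of complex balancing that we know. It
carries over to reaction graphs, as the classical arguments do
\cite[Section~6]{FCW}. These authors use the same estimate, stated for a complex
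balanced network, and note that its weights can be expressed by spanning trees.
They also quote three further results: the Matrix-Tree theorem, the dimension of
the kernel of a graph Laplacian, and a theorem that supplies one steady state in
each compatibility class. We quote none of these. The first is replaced by a
short count, the second by the equality case of \eqref{eq:main}, and the third by
minimizing the Lyapunov function itself.

The individual tools are classical. The estimate goes back to \cite{HJ}, and its
short derivation appears in \cite{FeinbergNotes,RSJ,Anderson}. The count is the
usual proof of the Markov chain tree theorem \cite[Chapter~6, Lemma~3.1]{FW}.
Minimizing the free energy over a class is standard in chemical thermodynamics
\cite{SS}, and the linear algebra behind Theorem~\ref{thm:existence}(i) is that
of \cite{Horn,MR,SRJ}. For Theorems~\ref{thm:stability} and~\ref{thm:existence}
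the saving thus lies in the arrangement. What appears to be new is the use of
\eqref{eq:main} on a graph that is not known to be balanced, and the resulting
proof of Theorem~\ref{thm:inclusion}, for which we know of no earlier proof other
than the original.

Section~\ref{sec:graphs} fixes the notation, Section~\ref{sec:node} states the
theorems, and Section~\ref{sec:proofs} proves them. Apart from linear algebra and
calculus, we rely only on Lyapunov's stability theorem.

\section{Reaction networks and reaction graphs}\label{sec:graphs}

The definitions are those of \cite{FCW}. A vector is \emph{positive} if all its
entries are. We apply $\log$ and $\exp$ entrywise, write
$x^y=\prod_k x_k^{y_k}$, and denote unit vectors by $e_i$.

\subsection{Reaction networks}

A \emph{reaction network} $\mN$ on species $X_1,\dots,X_n$ is a set of $p$
reactions $y\to y'$, where $y\neq y'$ are vectors in $\Z^n_{\geq0}$ called
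\emph{complexes}. Let $N$ be the $n\times p$ matrix with columns $y'-y$, and put
$S=\im N$ and $s=\dim S$. Throughout, we fix rate constants $\k\in\R^p_{>0}$ and
use mass-action kinetics:
\[
\frac{dx}{dt}=Nv(x),\qquad v_{y\to y'}(x)=\k_{y\to y'}\,x^y,\qquad
x\in\R^n_{\geq0}.
\]
A \emph{steady state} is a zero of $Nv$. The \emph{stoichiometric compatibility
classes} are the sets $(a+S)\cap\R^n_{\geq0}$ with $a\in\R^n_{\geq0}$. We call a
class \emph{positive} if it contains a positive point.

\subsection{Reaction graphs}

\begin{definition}
A \emph{reaction graph} $G$ of $\mN$ is a digraph on nodes $1,\dots,m_G$, none of
them isolated, with a complex $Y_i$ attached to each node $i$, such that
$(i\to j)\mapsto(Y_i\to Y_j)$ is a bijection from the edges to the reactions. It
is \emph{weakly reversible} if each of its $\ell_G$ connected components is
strongly connected.
\end{definition}

We identify edges with reactions and write $\k_{ij}$ for the rate constant of
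$i\to j$. The \emph{incidence matrix} $C_G$ has the column $e_j-e_i$ for the edge
$i\to j$, and $Y$ is the matrix with columns $Y_1,\dots,Y_{m_G}$. Thus $N=YC_G$.

A vector lies in $\ker C_G^T$ exactly when it is constant on each connected
component. Taking orthogonal complements, $\im C_G$ consists of the vectors that
sum to zero on each component, and has dimension $m_G-\ell_G$. Let $\Psi_G$ be
the linear map that sends $u\in\R^{m_G}$ to $Yu$ together with the sums of $u$
over the components. Since $Y$ maps $\im C_G$ onto $S$, we have
\begin{equation}\label{eq:kerPsi}
\ker\Psi_G=\ker Y\cap\im C_G,\qquad \dim\ker\Psi_G=m_G-\ell_G-s.
\end{equation}
This dimension is the \emph{deficiency} $\delta_G$.

\subsection{Morphisms}

Let $G,G'$ be reaction graphs of $\mN$. A \emph{morphism} $\varphi\colon G\to G'$
is a map of nodes that takes edges to edges and satisfies $Y'_{\varphi(i)}=Y_i$.
We write $G'\preceq G$ if one exists. (In \cite{FCW} this order is introduced
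through partitions, but only the morphism enters the theorems.)

Define the matrix $B$ by $Be_i=e_{\varphi(i)}$. As $\varphi$ preserves labels, it
takes the edge of a reaction in $G$ to the edge of the same reaction in $G'$.
Hence
\begin{equation}\label{eq:B}
C_{G'}=BC_G,\qquad Y=Y'B.
\end{equation}
Put
\[
W_\varphi=\ker B\cap\im C_G .
\]
By \eqref{eq:kerPsi} and \eqref{eq:B}, $W_\varphi\subseteq\ker\Psi_G$. Since $B$
maps $\im C_G$ onto $\im C_{G'}$, the dimension of $W_\varphi$ is
$\delta_G-\delta_{G'}$.

\section{Node balanced steady states}\label{sec:node}

\subsection{Definition and first properties}

The $i$-th entry of $C_Gv(x)$ is the inflow minus the outflow at node $i$.

\begin{definition}
A point $x\in\R^n_{\geq0}$ is \emph{node balanced} with respect to $G$ if
$C_Gv(x)=0$. The triple $(\mN,G,\k)$ is \emph{node balanced} if some positive
point is.
\end{definition}

Such a point is a steady state, because $N=YC_G$. By \eqref{eq:B}, it is also
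node balanced with respect to every $G'\preceq G$.

Let $H$ be the connected component of a node $i$. A \emph{tree rooted at $i$} is
a set of edges of $H$ that has no edge leaving $i$, has exactly one edge leaving
each other node of $H$, and contains a directed path from each of these nodes to
$i$. For a set $\tau$ of edges, let $\k^\tau$ be the product of their rate
constants. We put
\[
K_{G,i}=\sum_{\tau\text{ rooted at }i}\k^\tau,\qquad
K_G=(K_{G,1},\dots,K_{G,m_G}).
\]

\subsection{Main results}

The theorems are numbered as in \cite{FCW}. For complex balancing, the first is
due to Horn and Jackson \cite{HJ}.

\begin{theorem}[{\bf Uniqueness and stability}]\label{thm:stability}
Suppose that $(\mN,G,\k)$ is node balanced. Then every positive steady state is
node balanced with respect to $G$. Each positive stoichiometric compatibility
class contains exactly one positive steady state, and this state is locally
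asymptotically stable relative to the class.
\end{theorem}

For complex balancing, the second goes back to \cite{Horn,CDSS}.

\begin{theorem}[{\bf Conditions for existence}]\label{thm:existence}
Let $G$ be weakly reversible, and let $u_1,\dots,u_{\delta_G}$ be a basis of
$\ker\Psi_G$.
\begin{enumerate}[(i)]
\item $(\mN,G,\k)$ is node balanced if and only if
$K_G^{u_1}=\dots=K_G^{u_{\delta_G}}=1$.
\item A positive point $x$ is node balanced with respect to $G$ if and only if
\[
K_{G,j}\,x^{Y_i}=K_{G,i}\,x^{Y_j}\qquad\text{for every edge }i\to j.
\]
\end{enumerate}
\end{theorem}

Parts (i) and (ii) of the third theorem are the statement in \cite{FCW}. The
general form costs nothing extra.

\begin{theorem}[{\bf Joining nodes}]\label{thm:inclusion}
Let $\varphi\colon G\to G'$ be a morphism, with $G$ weakly reversible. Then
$(\mN,G,\k)$ is node balanced if and only if $(\mN,G',\k)$ is node balanced and
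\begin{equation}\label{eq:extra}
K_G^u=1\qquad\text{for all }u\in W_\varphi .
\end{equation}
In particular, suppose that $i_1\neq i_2$ are the only two nodes with the same
image under $\varphi$.
\begin{enumerate}[(i)]
\item If they lie in different connected components of $G$, then the two triples
are either both node balanced or both not.
\item If they lie in the same component, then $(\mN,G,\k)$ is node balanced if
and only if $(\mN,G',\k)$ is node balanced and $K_{G,i_1}=K_{G,i_2}$.
\end{enumerate}
\end{theorem}

Two points of wording differ from the arXiv version of \cite{FCW}.
Theorem~\ref{thm:stability} says explicitly that the class is positive, as it
must be in order to contain a positive steady state. In
Theorem~\ref{thm:existence}(ii), the factors $K_{G,i}$ and $K_{G,j}$ are
interchanged there. The next example shows that this is a misprint.

\begin{example}
Number the nodes of $G$ in \eqref{eq:graphs} clockwise, starting at $X_1$. Then
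\[
K_G=(\k_2\k_3\k_4,\ \k_1\k_3\k_4,\ \k_1\k_2\k_4,\ \k_1\k_2\k_3).
\]
Since $\delta_{G'}=0$, the triple $(\mN,G',\k)$ is always node balanced.
Theorem~\ref{thm:inclusion}(ii) adds the condition $K_{G,2}=K_{G,4}$, which is
$\k_2=\k_4$. This can also be read off from \eqref{eq:main}: at a positive steady
state, $C_Gv(x)=(\k_4-\k_2)x_2\,(e_2-e_4)$, and the inequality becomes
\[
x_2\,(\k_4-\k_2)\log(\k_4/\k_2)\geq0 .
\]
For $\k=(1,2,1,2)$, the point $x=(2,1,2)$ is node balanced and $K_G=(4,2,4,2)$.
On the edge $1\to2$ we find $K_{G,2}x_1=K_{G,1}x_2$, whereas
$K_{G,1}x_1\neq K_{G,2}x_2$.
\end{example}

\begin{example}
For a reversible network, let $G$ have one component $i\rightleftharpoons j$ for
each pair of opposite reactions, and let $G'$ have one node for each complex.
Then $K_{G,j}/K_{G,i}=\k_{ij}/\k_{ji}$, and $W_\varphi$ is identified with the
cycle space of the undirected graph underlying $G'$. Condition \eqref{eq:extra}
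says that the product of the rate constants around a cycle is the same in both
directions. Hence Theorem~\ref{thm:inclusion} contains the result of Dickenstein
and P\'erez Mill\'an that detailed balancing amounts to complex balancing plus
the cycle conditions \cite{DPM}. Short proofs of this special case are given in
\cite{SRJ,MJ}.
\end{example}

\section{Proofs}\label{sec:proofs}

\subsection{The inequality}

We consider positive vectors $K\in\R^{m_G}$ that satisfy
\begin{equation}\label{eq:balance}
\sum_{j\,:\,i\to j}\k_{ij}K_i=\sum_{j\,:\,j\to i}\k_{ji}K_j
\qquad\text{for every node }i.
\end{equation}
The entries of $K$ need not be the monomials $x^{Y_i}$ of any state.

\begin{lemma}\label{lem:inequality}
Let $K$ be a positive solution of \eqref{eq:balance}. For $x\in\R^n_{>0}$, put
\[
z_i=x^{Y_i}/K_i,\qquad D(x)=\log K\cdot C_Gv(x)-\log x\cdot Nv(x).
\]
Then $D(x)\geq0$, and the following are equivalent:
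\[
\textup{(a) } C_Gv(x)=0,\qquad
\textup{(b) } D(x)=0,\qquad
\textup{(c) } z_i=z_j\text{ for every edge }i\to j.
\]
\end{lemma}

\begin{proof}
Give the edge $i\to j$ the weight $w_{ij}=\k_{ij}K_i>0$. Its rate at $x$ is
$w_{ij}z_i$, and \eqref{eq:balance} says that $C_Gw=0$. Since $N=YC_G$ and
$\log z=Y^T\log x-\log K$, we have
\[
D(x)=-\log z\cdot C_Gv(x)
=\sum_{i\to j}w_{ij}\,z_i\log\frac{z_i}{z_j}
\ \geq\ \sum_{i\to j}w_{ij}(z_i-z_j)=-z\cdot C_Gw=0 .
\]
Here we used $\log t\leq t-1$ with $t=z_j/z_i$. This is strict unless $t=1$, so
(b) implies (c). If (c) holds, then every edge entering or leaving a node $i$ has
rate $z_i$ times its weight. Hence $(C_Gv(x))_i=z_i(C_Gw)_i=0$, which is (a).
Finally, (a) implies (b) by the first equality in the display.
\end{proof}

\begin{lemma}\label{lem:trees}
If $G$ is weakly reversible, then $K_G$ is a positive solution of
\eqref{eq:balance}.
\end{lemma}

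\begin{proof}
Fix a node $i$, with connected component $H$. For each other node of $H$, choose
the first edge of a shortest directed path to $i$. These edges form a tree rooted
at $i$, so $K_{G,i}>0$.

Let $\mU$ be the family of edge sets in $H$ that have exactly one edge leaving
each node and contain a directed path from each node to $i$. Every $U\in\mU$ has
a unique directed cycle, and this cycle passes through $i$. Deleting the cycle
edge that leaves a node $j$ gives a tree rooted at $j$. Conversely, adding an
edge that leaves $i$ to a tree rooted at $i$, or an edge $j\to i$ to a tree
rooted at $j$, gives a member of $\mU$ with the added edge on its cycle. The
cycle has one edge leaving $i$ and one entering $i$, so each of the two
constructions produces every $U\in\mU$ exactly once. For $K=K_G$, both sides of
\eqref{eq:balance} therefore equal $\sum_{U\in\mU}\k^U$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:stability} and~\ref{thm:existence}}

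\paragraph{Proof of Theorem~\ref{thm:stability}.}
Let $x^*$ be a positive node balanced point. Then $K_i=(x^*)^{Y_i}$ solves
\eqref{eq:balance}, and we apply Lemma~\ref{lem:inequality} with this $K$. On
$\R^n_{\geq0}$, define
\[
h(x)=\sum_{k=1}^n x_k\Big(\log\frac{x_k}{x^*_k}-1\Big),
\qquad\text{where }0\log0=0.
\]
For positive $x$ we have $\nabla h(x)=\log x-\log x^*$. As
$\log K=Y^T\log x^*$, it follows that $D(x)=-\nabla h(x)\cdot Nv(x)$ and
$\log z_i=Y_i\cdot\nabla h(x)$. Thus every positive steady state satisfies (b),
and (c) says that $\nabla h(x)\perp S$. For positive $x$, the lemma now gives
\begin{equation}\label{eq:equiv}
Nv(x)=0\iff C_Gv(x)=0\iff\nabla h(x)\perp S,
\end{equation}
and $\nabla h(x)\cdot Nv(x)<0$ whenever these conditions fail. This proves the
first claim.

Let $\mP$ be a class containing a positive point $a$. The function $h$ is
continuous and strictly convex, and tends to infinity as $|x|\to\infty$. So it
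has a unique minimizer $\bar x$ on the closed convex set $\mP$. This minimizer is
positive. Indeed, along $x(t)=(1-t)\bar x+ta$, with $0<t<1$,
\[
\frac{d}{dt}h(x(t))=\sum_{k=1}^n(a_k-\bar x_k)\log\frac{x_k(t)}{x_k^*}.
\]
As $t\to0$, the terms with $\bar x_k>0$ stay bounded, while a term with
$\bar x_k=0$ would tend to $-\infty$, contradicting minimality.

By convexity, a positive $x\in\mP$ minimizes $h$ on $\mP$ if and only if
$\nabla h(x)\perp S$. By \eqref{eq:equiv}, $\bar x$ is therefore the one positive
steady state in $\mP$.

Lyapunov's theorem \cite[Theorem~4.1]{Khalil} states that a zero of a $C^1$
vector field is asymptotically stable if, on a neighborhood of it, some $C^1$
function has a strict minimum there and has negative derivative along the field
at all other points. The field $Nv$ is tangent to $\bar x+S$, and we have shown
that $h$ has these properties on the positive part of $\bar x+S$. Hence $\bar x$
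is asymptotically stable relative to $\mP$. \qed

\paragraph{Proof of Theorem~\ref{thm:existence}.}
By Lemma~\ref{lem:trees}, we may take $K=K_G$ in Lemma~\ref{lem:inequality}. Part
(ii) is then the equivalence of (a) and (c). In logarithms, it says that
$x=\exp\mu$ is node balanced if and only if $\log K_G-Y^T\mu\in\ker C_G^T$. Such
a vector $\mu\in\R^n$ exists if and only if
\[
\log K_G\in\im Y^T+\ker C_G^T=(\ker Y\cap\im C_G)^\perp=(\ker\Psi_G)^\perp .
\]
Since $\log(K_G^u)=\log K_G\cdot u$, this is part (i). \qed

\subsection{Proof of Theorem~\ref{thm:inclusion}}

If $(\mN,G,\k)$ is node balanced, then so is $(\mN,G',\k)$, by \eqref{eq:B}.
Condition \eqref{eq:extra} holds by Theorem~\ref{thm:existence}(i), because
$W_\varphi\subseteq\ker\Psi_G$.

Conversely, assume \eqref{eq:extra}, and let $x$ be positive and node balanced
with respect to $G'$. Put $u=C_Gv(x)$. Then $Bu=C_{G'}v(x)=0$, so
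$u\in W_\varphi$. Moreover $Nv(x)=0$. With $K=K_G$ we obtain
\[
D(x)=\log K_G\cdot u=0,
\]
and Lemma~\ref{lem:inequality} shows that $x$ is node balanced with respect to
$G$.

Finally, if $\varphi$ joins only $i_1$ and $i_2$, then $\ker B$ is spanned by
$e_{i_1}-e_{i_2}$. This vector lies in $\im C_G$ exactly when $i_1$ and $i_2$ are
in the same connected component. So in case (i) we have $W_\varphi=\{0\}$ and
\eqref{eq:extra} holds automatically, and in case (ii) it reads
$K_{G,i_1}=K_{G,i_2}$. \qed

\end{document}
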